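\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\B{\mathsf{B}}
\def\G{\Gamma}
\def\FF{\widehat}
\def\ov{\overline}
\def\oM{{\rm M}}
\def\oT{{\rm T}}
\def\tr{{\rm tr\,}}

\title{On exponential sums over multiplicative subgroups of order less than $p^{4/9}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We show that exponential sums over a multiplicative subgroup $\G\subseteq\F_p^*$ are at most
$|\G|^{19/32}p^{1/8}$, up to logarithms. This saves a power of $p$ over Shkredov's bound
$|\G|^{1/2}p^{1/6}$ whenever $|\G|\le p^{4/9-\varepsilon}$. The main new tool is an inequality
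which says that a large exponential sum forces the additive energy of $\G$ to be small.
We also obtain new bounds for smaller subgroups, for example $|\G|^{1-1/48}$ at $|\G|=p^{1/4}$.
}

\section{Introduction}

Let $p$ be an odd prime, $e(x)=e^{2\pi ix/p}$, and let $\G\subseteq\F_p^*$ be a multiplicative
subgroup of order $t$. We are interested in upper bounds for
$$
 \oM(\G)=\max_{a\ne0}\Big|\sum_{x\in\G}e(ax)\Big|
 \qquad\mbox{and}\qquad
 \oM_*(\G)=\max_{a\ne0}\,\max_{\chi}\Big|\sum_{x\in\G}\chi(x)e(ax)\Big|\,,
$$
where $\chi$ runs over the characters of $\G$. By Parseval's identity,
$\oM(\G)\le\oM_*(\G)\le\sqrt p$. Below, $X\lesssim Y$ means $X\le CY\log^Cp$ with an absolute constant $C$.

Bourgain, Glibichuk and Konyagin \cite{BGK} proved that there is a power saving as soon as
$t>p^\varepsilon$. For subgroups of medium size, stronger bounds come from the work of
Heath-Brown and Konyagin \cite{HBK} and from Konyagin's inequality \cite{K}
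\begin{equation}\label{f:Konyagin}
 \oM(\G)\le\big(p\,\T_l\,\T_m\big)^{1/(2lm)}\,t^{1-1/l-1/m}\,.
\end{equation}
Here $\T_k$ is the number of solutions of $x_1+\dots+x_k=y_1+\dots+y_k$ in $\G$, so that
$\E=\T_2$ is the additive energy. Shkredov \cite{Sh} proved that
\begin{equation}\label{f:Shkredov}
 \oM_*(\G)\ll t^{1/2}p^{1/6}\log^{1/6}t\,,\qquad 1<t\le p^{2/3}\,.
\end{equation}
Later Shteinikov \cite{St}, and then Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS}, improved the
input to (\ref{f:Konyagin}). The estimates $\E\lesssim t^{49/20}$ and $\T_3\lesssim t^4$ of \cite{MRSS} give
\begin{equation}\label{f:old}
 \oM(\G)\lesssim\min\{t^{169/240}p^{1/12},\ t^{7/9}p^{1/18}\}\,,\qquad t\le\sqrt p\,.
\end{equation}
(See also \cite[Appendix A]{Cyc} for recent work on the energy.) Near $t=p^{1/4}$ there is the bound
$t^{2689/2880}p^{1/72+o(1)}$ of Di Benedetto et al.\ \cite{DB}.
None of these bounds is better than (\ref{f:Shkredov}) for $t\ge p^{20/49}$.
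Our main result is as follows.

\begin{theorem}\label{t:main}
For every multiplicative subgroup $\G\subseteq\F_p^*$ of order $t$,
\begin{equation}\label{f:main}
 \oM_*(\G)\lesssim t^{19/32}p^{1/8}\,.
\end{equation}
\end{theorem}

This is stronger than (\ref{f:Shkredov}) for $t<p^{4/9}$, and stronger than (\ref{f:old}) for $t>p^{20/53}$.
To get it from (\ref{f:Konyagin}) with $l=m=2$ one would need $\E\lesssim t^{19/8}$, which to our
knowledge is open.

The second result concerns smaller subgroups. It is a sequence of bounds whose member with $n=0$
would be (\ref{f:Shkredov}).

\begin{theorem}\label{t:small}
Let $n\ge1$ be an integer and $t\le p^{3/(2n+4)}$. Then
\begin{equation}\label{f:small}
 \oM_*(\G)\lesssim_n t\cdot\big(p\,t^{-3-2n/3}\big)^{1/(6\cdot2^n)}\,.
\end{equation}
For $n=1,2,3$ the right-hand side equals $t^{25/36}p^{1/12}$, $t^{59/72}p^{1/24}$ and $t^{43/48}p^{1/48}$.
\end{theorem}

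For $t=p^\alpha$, the two theorems together improve all the bounds quoted above by a power of $p$
for every $\alpha\in[1/4,4/9)$ other than $\alpha=1/3$, where they recover (\ref{f:old}).
The table gives some values of $s$ for which $\oM(\G)\le t^{1-s+o(1)}$.
$$
\begin{array}{c|cccc}
 \alpha & 3/7 & 2/5 & 3/10 & 1/4\\ \hline
 \mbox{by (\ref{f:Shkredov}), (\ref{f:old}), \cite{DB}} & 1/9 & 7/80 & 1/27 & 31/2880\\
 \mbox{by Theorems \ref{t:main}, \ref{t:small}} & 11/96 & 7/72 & 1/24 & 1/48
\end{array}
$$

We do not improve (\ref{f:Shkredov}) in the range $p^{4/9}\le t\le p^{2/3}$. The natural goal for our
method is the bound $t^{7/12}p^{1/8}$, which would beat (\ref{f:Shkredov}) for all $t<\sqrt p$.
In the Appendix we prove it with one additional term. As a consequence, any power saving in the
known estimate $\sum_{x\ne0}|\G\cap(\G+x)|^3\lesssim t^3$ would extend the improvement to all
$t\le p^{1/2-\varepsilon}$.

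The proof of Theorem \ref{t:main} plays two inequalities against each other.
The first one, $\oM_*^8(\G)\lesssim p\,t^{7/3}\E$, is good when the energy is small.
It comes from Shkredov's operator method \cite{Sh}, combined with the Szemer\'edi--Trotter theorem
over $\F_p$ recently proved by Lewko \cite{L}. The second inequality goes in the opposite direction:
in the main case it reads $\oM_*^8(\G)\lesssim p\,t^{43/6}/\E$, so it is good when the energy is large.
It rests on the fact that the form $xy-x'y'$ splits into a function of $x$ plus a function of $y$
once the differences $x-x'$ and $y-y'$ are fixed. If the energy is large, then the resulting sums
over $x$ and over $y$ are long, and on average they exhibit cancellation.

\section{Definitions}

For $f:\F_p\to\C$ we put
$$
 \FF f(\xi)=\sum_xf(x)e(\xi x)\,,\qquad \|f\|_s=\Big(\sum_x|f(x)|^s\Big)^{1/s}\,,\qquad
 (f\circ f)(x)=\sum_yf(y)f(y+x)\,.
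$$
If $f$ is real, then $\FF{f\circ f}=|\FF f|^2$. Sets are identified with their characteristic functions.
A function or a set is {\it invariant} if it is unchanged under multiplication of the argument by elements of $\G$.
A subscript, as in $\lesssim_k$, indicates that the constant may depend on that parameter.

Write $\G_d=\G\cap(\G+d)$ and $r(d)=|\G_d|=(\G\circ\G)(d)$. The function $r$ is even and invariant. Put
$$
 \E_s=\sum_dr(d)^s\,,\qquad \E=\E_2\,,\qquad \varphi=\FF\G/t\,,\qquad
 m_k=\sum_{\xi\in\F_p}|\varphi(\xi)|^{2k}=\frac{p\,\T_k}{t^{2k}}\,.
$$
Two elements $y,z\in\G$ lie together in exactly $r(y-z)$ of the sets $\G_d$. Hence, for every function $F$,
\begin{equation}\label{f:swap}
 \sum_d\ \sum_{y,z\in\G_d}F(y-z)=\sum_wr(w)^2F(w)\,.
\end{equation}

For a function $u\ge0$ and a function $h$ with $h(-x)=\ov{h(x)}$, consider the hermitian matrix
$$
 \oT^h_u(x,y)=u(x)^{1/2}\,h(x-y)\,u(y)^{1/2}\,,
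$$
indexed by the support of $u$. If $u=\G$ and $h$ is invariant, then $h(x-y)=h(1-y/x)$.
So each character $\psi$ of $\G$ is an eigenfunction of $\oT^h_\G$, with the real eigenvalue
$\mu_\psi(h)=\sum_{\gamma\in\G}h(1-\gamma)\psi(\gamma)$, and
\begin{equation}\label{f:expansion}
 h(x-y)=\frac1t\sum_\psi\mu_\psi(h)\,\psi(x)\ov{\psi(y)}\,,\qquad x,y\in\G\,.
\end{equation}
Let $\eta_\psi(a)=\sum_{x\in\G}\psi(x)e(ax)$, and denote the trivial character by $1$. Directly from the definition,
\begin{equation}\label{f:eigen}
 \mu_1(r^s)=\frac{\E_{s+1}}t\quad(s>0)\,,\qquad
 \mu_\psi(h_a)=|\eta_\psi(a)|^2\quad\mbox{for }\ h_a(x)=\FF\G(-ax)\,.
\end{equation}
Moreover $\mu_\psi(r)\ge0$ for all $\psi$, because $r(x-y)=\sum_d\G(x-d)\G(y-d)$ is a Gram matrix.

\section{Preliminaries}

The following incidence bound is part of \cite[Theorem 1]{L}. A similar one was found independently by
Miao and Xie \cite{MX}.

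\begin{theorem}\label{t:ST}
Any $m$ points and $n$ distinct lines in $\F_p^2$ have at most $3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{theorem}

We use it in the form below. When one of the functions is a single coset of $\G$, estimates of this
type go back to Stepanov's method \cite{HBK,K}.

\begin{corollary}\label{c:ST}
Let $f,f_1,f_2,f_3$ be nonnegative invariant functions vanishing at zero. Then
\begin{equation}\label{f:trilinear}
 \sum_{x+y+z=0}f_1(x)f_2(y)f_3(z)\lesssim t^{-1/3}\prod_{i=1}^3\|f_i\|_{3/2}+p^{-1}\prod_{i=1}^3\|f_i\|_1
\end{equation}
and
\begin{equation}\label{f:L3}
 \|f\circ f\|_3\lesssim t^{-1/3}\|f\|_{3/2}^2+p^{-2/3}\|f\|_1^2\,.
\end{equation}
\end{corollary}

\begin{proof}
First let $f_i=Q_i$ be nonempty invariant sets of sizes $q_1\le q_2\le q_3$. Put $q=q_1q_2q_3\ge t^3$,
and let $\tau$ be the sum in (\ref{f:trilinear}). The points of $Q_1\times Q_2$ and the $tq_3$ lines
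$\gamma x+y+z=0$, where $\gamma\in\G$ and $z\in Q_3$, have $t\tau$ incidences. Thus
$$
 \tau\le3t^{-1/3}q^{2/3}+q_1q_2/t+q_3+q/p\,.
$$
We have $q_1q_2\le q^{2/3}$ and $q^{1/2}\le t^{-1/3}q^{2/3}$. If $q_3\le q_1q_2$, then $q_3\le q^{1/2}$.
Otherwise, trivially, $\tau\le q_1q_2\le q^{1/2}$. In both cases $\tau\ll t^{-1/3}q^{2/3}+q/p$.

For general functions, the terms in which some $f_i$ is less than $p^{-3}\max f_i$ contribute at most
$p^{-1}\prod\|f_i\|_1$. The other values of each $f_i$ fall into $O(\log p)$ dyadic level sets, which
are invariant. This proves (\ref{f:trilinear}).

Now let $X^3=\sum_{z\ne0}(f\circ f)(z)^3$. Apply (\ref{f:trilinear}) with $f_1(x)=f(x)$, $f_2(y)=f(-y)$ and
$f_3(z)=(f\circ f)(z)^2$ for $z\ne0$. The left-hand side is $X^3$, while $\|f_3\|_{3/2}=X^2$ and
$\|f_3\|_1\le p^{1/3}X^2$. So $X$ satisfies the bound (\ref{f:L3}). Finally, $f$ is constant on
cosets of size $t$, whence $(f\circ f)(0)=\|f\|_2^2\le t^{-1/3}\|f\|_{3/2}^2$.
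\end{proof}

Let $t\le\sqrt p$. Taking $f=\G$ in (\ref{f:L3}), we recover the familiar bounds
\begin{equation}\label{f:energies}
 \E_3\lesssim t^3\,,\qquad \E\le(\E_1\E_3)^{1/2}\lesssim t^{5/2}\,.
\end{equation}
Define $g(x)=r(x)^2$ for $x\ne0$ and $g(0)=0$. By (\ref{f:energies}) we have $\|g\|_{3/2}\lesssim t^2$ and
$\|g\|_1\lesssim t^{5/2}$. A second application of (\ref{f:L3}) gives
\begin{equation}\label{f:gg}
 \|g\circ g\|_3\lesssim t^{11/3}+p^{-2/3}t^5\ll t^{11/3}\,.
\end{equation}

The next lemma is the trace argument behind (\ref{f:Shkredov}), see \cite[Section 4]{Sh}, written with weights.

\begin{lemma}\label{l:trace}
Let $u,v\ge0$, $h(-x)=\ov{h(x)}$ and $a\ne0$. Then
\begin{equation}\label{f:trace}
 \big(\tr(\oT^h_u)^3\big)^2\le\|u\circ u\|_3^3\sum_{x+y+z=0}|h(x)h(y)h(z)|^2
\end{equation}
and
\begin{equation}\label{f:restriction}
 \sum_xu(x)|\FF v(ax)|^2\le p^{1/3}\,\|v\|_1\,\|u\circ u\|_3^{1/2}\,\|v\circ v\|_3^{1/2}\,.
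\end{equation}
\end{lemma}

\begin{proof}
Put $C(\alpha,\beta)=\sum_xu(x)u(x+\alpha)u(x+\beta)$. Then
$$
 \tr(\oT^h_u)^3=\sum_{\alpha,\beta}C(\alpha,\beta)\,h(-\alpha)h(\alpha-\beta)h(\beta)\,,\qquad
 \sum_{\alpha,\beta}C(\alpha,\beta)^2=\|u\circ u\|_3^3\,,
$$
and (\ref{f:trace}) follows by the Cauchy--Schwarz inequality.

Take $h(x)=\FF v(ax)$. Since $|\FF v|^2=\FF{v\circ v}$, the sum in (\ref{f:trace}) equals $p^2\|v\circ v\|_3^3$.
Also $\oT^h_u=KK^*$, where $K(x,y)=u(x)^{1/2}e(axy)v(y)^{1/2}$. Hence the operator norm of $K$ satisfies
$$
 \|K\|^6\le\tr(\oT^h_u)^3\le p\,\|u\circ u\|_3^{3/2}\|v\circ v\|_3^{3/2}\,.
$$
The left-hand side of (\ref{f:restriction}) is $\|Kv^{1/2}\|_2^2\le\|K\|^2\|v\|_1$.
\end{proof}

The last result we quote is \cite[Corollary 7]{MRSS}. It is not needed for Theorem \ref{t:main}.

\begin{theorem}\label{t:T3}
If $1<t\le\sqrt p$, then $\T_3\ll t^4\log t$.
\end{theorem}

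\section{The proof of the main result}

We start with a spectral counterpart of the bound $|\G-\G|\gtrsim t^{5/3}$ of Shkredov and Vyugin \cite{SV}.
As in the proof of that bound given in \cite{MRSS}, we count triangles.

\begin{lemma}\label{l:doubling}
Let $k\ge2$ be an integer, let $Z\subseteq\F_p^*$ be a nonempty invariant set, and let $\rho\ge t^{-1/3}$.
Suppose that $\oT^\varphi_Z$ has an eigenvalue which is at least $\rho^2|Z|$. Then
\begin{equation}\label{f:doubling}
 m_k\gtrsim_k\rho^{4k}\min\{t^{2/3}|Z|,\ p\,t^{-1/3}\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $N=\rho^{-4k}m_k$. Let $h(x)=\varphi(x)$ if $|\varphi(x)|\ge\rho^2/4$, and $h(x)=0$ otherwise. Then
\begin{equation}\label{f:h}
 \sum_x|h(x)|^s\le(\rho^2/4)^{s-2k}m_k\ll_k\rho^{2s}N\,,\qquad s=2,3,4\,.
\end{equation}
The matrix $\oT^\varphi_Z$ is positive semidefinite, and $D=\oT^\varphi_Z-\oT^h_Z$ has Hilbert--Schmidt
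norm at most $\rho^2|Z|/4$. So the largest eigenvalue of $\oT^h_Z$ is at least $3\rho^2|Z|/4$.
If $v$ is a unit eigenvector of $\oT^h_Z$ with eigenvalue $\lambda<0$, then
$|\lambda|\le\langle Dv,v\rangle\le\|Dv\|_2$. Therefore the squares of the negative eigenvalues sum to at
most $(\rho^2|Z|/4)^2$, and
$$
 \tr(\oT^h_Z)^3\ge\big((3/4)^3-(1/4)^3\big)\rho^6|Z|^3\,.
$$

Now apply (\ref{f:trace}) with $u=Z$. By (\ref{f:L3}),
$\|Z\circ Z\|_3^3\lesssim|Z|^4/t+|Z|^6/p^2$. In the sum over $x+y+z=0$, the terms with $xyz=0$
contribute at most $3\sum_x|h(x)|^4$, and the others are estimated by (\ref{f:trilinear}).
Using (\ref{f:h}) and dividing by $\rho^{12}$, we find
$$
 \min\{t|Z|^2,\ p^2\}\lesssim_k\rho^{-4}N+t^{-1/3}N^2+N^3/p\,.
$$
If $N\ge p\,t^{-1/3}$, there is nothing to prove. Otherwise the third term is at most the second, so either
$$
 N\gtrsim_k\min\{t^{2/3}|Z|,\ p\,t^{1/6}\}\qquad\mbox{or}\qquad
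 N\gtrsim_k\rho^4\min\{t|Z|^2,\ p^2\}\,.
$$
Since $\rho^4\ge t^{-4/3}$, $|Z|\ge t$ and $p\ge t$, each alternative implies (\ref{f:doubling}).
\end{proof}

\begin{corollary}\label{c:first}
Let $t\le\sqrt p$ and $k\ge2$. Then
\begin{equation}\label{f:first_k}
 \big(\oM_*(\G)/t\big)^{4k}\lesssim_kt^{-5/3}m_k\,.
\end{equation}
In particular,
\begin{equation}\label{f:first}
 \oM_*^8(\G)\lesssim p\,t^{7/3}\,\E\,.
\end{equation}
\end{corollary}

\begin{proof}
Let $\oM_*(\G)=|\eta_\chi(a)|=\rho t$. If $\rho<t^{-1/3}$, then (\ref{f:first_k}) holds because $m_k\ge1$.
Otherwise take $Z=-a\G$. By (\ref{f:eigen}), the number $\rho^2t$ is an eigenvalue of $\oT^\varphi_Z$,
and the minimum in (\ref{f:doubling}) equals $t^{5/3}$. The case $k=2$ is (\ref{f:first}).
\end{proof}

Thus in (\ref{f:Konyagin}) with $m=2$ and $l\ge2$, the factor $\T_m=\E$ can be replaced by $t^{7/3}$, up to logarithms.

We turn to the key inequality. For $a\ne0$ put
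$$
 \B(a)=\sum_wr(w)^2\,|\FF\G(aw)|^2\,.
$$

\begin{proposition}\label{p:key}
Let $f_1,f_2$ be invariant functions with $f_i(-x)=\ov{f_i(x)}$, and let $H$ be the Fourier transform of $|f_1|^2$.
Then for every $a\ne0$ and every character $\chi$ of $\G$,
\begin{equation}\label{f:key}
 \Big(\sum_\psi\mu_{\psi\ov\chi}(f_1)\,\mu_\psi(f_2)\,|\eta_\psi(a)|^2\Big)^2
 \le\B(a)\sum_{d\in\G-\G}\frac{|f_2(d)|^2}{r(d)}\sum_{y,z\in\G_d}H\big(a(y-z)\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
We treat the sum
$$
 \sigma=\sum_{x,x',y,y'\in\G}\chi(x/x')\,f_1(x-x')\,f_2(y-y')\,e\big(a(xy-x'y')\big)
$$
in two ways. By (\ref{f:expansion}),
$$
 \sigma=\frac1{t^2}\sum_{\psi',\psi}\mu_{\psi'}(f_1)\,\mu_\psi(f_2)\,
 \Big|\sum_{x,y\in\G}(\chi\psi')(x)\,\psi(y)\,e(axy)\Big|^2\,.
$$
The inner sum equals $t\eta_\psi(a)$ if $\chi\psi'=\psi$, and vanishes otherwise.
So the left-hand side of (\ref{f:key}) is $\sigma^2$.

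On the other hand, put $c=x-x'$ and $d=y-y'$. Then $x\in\G_c$, $y\in\G_d$ and
$$
 xy-x'y'=xd+yc-cd\,.
$$
Consequently
$$
 \sigma=\sum_{c,d\in\G-\G}f_1(c)f_2(d)\,e(-acd)\,A_\chi(c,d)\,A_1(d,c)\,,
$$
where
$$
 A_\chi(c,\xi)=\sum_{x\in\G_c}\chi\Big(\frac x{x-c}\Big)e(ax\xi)\,.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:CS}
 \sigma^2\le\Big(\sum_{c,d\in\F_p}r(d)\,|A_\chi(c,d)|^2\Big)
 \Big(\sum_{d\in\G-\G}\frac{|f_2(d)|^2}{r(d)}\sum_{c\in\F_p}|f_1(c)|^2|A_1(d,c)|^2\Big)\,.
\end{equation}
In the first factor we expand the square and sum over $d$. Since $\FF r=|\FF\G|^2\ge0$, this factor is at most
$$
 \sum_c\ \sum_{x,z\in\G_c}\big|\FF\G\big(a(x-z)\big)\big|^2\,,
$$
which equals $\B(a)$ by (\ref{f:swap}). In the second factor we expand the square and sum over $c$.
This gives (\ref{f:key}).
\end{proof}

\begin{remark}
In time--frequency analysis $A_1$ is known as the ambiguity function of $\G$, and the second formula for
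$\sigma$ is a weighted form of Moyal's identity. The purpose of the weight $r(d)$ in (\ref{f:CS}) is to
make the square $|\FF\G|^2$ appear in the off-diagonal terms.
\end{remark}

We can now prove the main result, together with the inequality that bounds the exponential sum
when the energy is large.

\begin{theorem}\label{t:full}
If $t\le\sqrt p$, then
\begin{equation}\label{f:second}
 \oM_*^{16}(\G)\lesssim\frac{p^2\,t^{43/3}}{\E^2}+\frac{p^{5/3}\,t^{38/3}}{\E}\,.
\end{equation}
Moreover, (\ref{f:main}) holds for all $t$.
\end{theorem}

\begin{proof}
Let $t\le\sqrt p$ and $\oM=\oM_*(\G)=|\eta_\chi(a)|$. Apply Proposition \ref{p:key} with $f_1=r$ and
$f_2=h_a$. All terms in the sum over $\psi$ are nonnegative, and by (\ref{f:eigen}) the term
$\psi=\chi$ equals $\E\,\oM^4/t$. On the right-hand side of (\ref{f:key}) we apply the Cauchy--Schwarz
inequality to the sum over the triples $(d,y,z)$. We have
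$$
 \sum_{d\in\G-\G}\ \sum_{y,z\in\G_d}\frac{|h_a(d)|^4}{r(d)^2}\le\sum_d|\FF\G(d)|^4=p\,\E\,.
$$
Together with (\ref{f:swap}) this yields
\begin{equation}\label{f:chain}
 \Big(\frac{\E\,\oM^4}t\Big)^4\le\B(a)^2\cdot p\,\E\cdot\sum_wr(w)^2|H(aw)|^2\,,
\end{equation}
where $H=\FF{r^2}=t^2+\FF g$.

It remains to estimate the two sums over $w$. Use (\ref{f:restriction}) with $u=g$, $v=\G$, and then
(\ref{f:energies}) and (\ref{f:gg}). As $t^2\le p$, we get
\begin{equation}\label{f:B}
 \B(a)=t^4+\sum_wg(w)|\FF\G(aw)|^2\lesssim t^4+p^{1/3}\cdot t\cdot t^{11/6}\cdot t^{1/2}\ll p^{1/3}t^{10/3}\,.
\end{equation}
Next use (\ref{f:restriction}) with $u=v=g$. Since $H(0)=\E\ge t^2$ and $\|g\|_1\le\E$,
\begin{equation}\label{f:H}
 \sum_wr(w)^2|H(aw)|^2\le t^2\E^2+2t^4\E+2\sum_wg(w)|\FF g(aw)|^2
 \lesssim t^2\E^2+p^{1/3}t^{11/3}\E\,.
\end{equation}
Substituting (\ref{f:B}) and (\ref{f:H}) into (\ref{f:chain}), we obtain
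$$
 \E^4\,\oM^{16}\lesssim p^{5/3}t^{32/3}\,\E^2\,\big(t^2\E+p^{1/3}t^{11/3}\big)\,,
$$
which is (\ref{f:second}).

Now let $t\le p^{4/9}$. By (\ref{f:second}), either $\E\,\oM^8\lesssim p\,t^{43/6}$ or
$\E\,\oM^{16}\lesssim p^{5/3}t^{38/3}$. Multiplying by (\ref{f:first}) and cancelling $\E$, we get, respectively,
$$
 \oM^{16}\lesssim p^2t^{19/2}\qquad\mbox{or}\qquad\oM^{24}\lesssim p^{8/3}t^{15}\,.
$$
The first bound is (\ref{f:main}). The second says that $\oM\lesssim t^{5/8}p^{1/9}$, and
$t^{5/8}p^{1/9}\le t^{19/32}p^{1/8}$ for $t\le p^{4/9}$.

Finally, if $t>p^{4/9}$, then $t^{1/2}p^{1/6}\le t^{19/32}p^{1/8}$. So (\ref{f:main}) follows from
(\ref{f:Shkredov}) when $t\le p^{2/3}$, and from $\oM_*(\G)\le\sqrt p$ when $t>p^{2/3}$.
\end{proof}

The theorem has the usual consequences for Gauss sums and for incomplete sums over geometric progressions.

\begin{corollary}
Let $a\ne0$. If $n$ divides $p-1$, then
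$$
 \Big|\sum_{x\in\F_p}e(ax^n)\Big|\lesssim n^{13/32}p^{23/32}\,.
$$
If $\theta\in\F_p^*$ has order $t$ and $J\le t$, then
$\big|\sum_{j=1}^Je(a\theta^j)\big|\lesssim t^{19/32}p^{1/8}$.
\end{corollary}

\begin{proof}
The first sum is at most $1+n\oM(\G)$, where $\G$ has order $(p-1)/n$. For the second, expand the
characteristic function of $\{\theta,\dots,\theta^J\}$ in characters of the group generated by $\theta$.
The absolute values of the coefficients sum to $O(\log p)$.
\end{proof}

\section{An application to smaller subgroups}

Lemma \ref{l:doubling} can be applied to the whole large spectrum of $\G$ instead of a single coset.
This gives a recursion for the moments which saves $t^{2/3}$ at each doubling.
A recursion of this kind with the saving $t^{1/2}$ is due to Shkredov \cite{Sh2}.

\begin{proposition}\label{p:moments}
Let $t\le\sqrt p$ and $k\ge3$. Then $m_{2k}-1\lesssim_kt^{-2/3}m_k$, that is,
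$$
 \T_{2k}-\frac{t^{4k}}p\lesssim_kt^{2k-2/3}\,\T_k\,.
$$
\end{proposition}

\begin{proof}
We have $m_{2k}-1=\sum_{\xi\ne0}|\varphi(\xi)|^{4k}$. The terms with $|\varphi(\xi)|^{2k}\le t^{-2/3}$
contribute at most $t^{-2/3}m_k$. By a dyadic decomposition, it suffices to prove that
\begin{equation}\label{f:level}
 \rho^{4k}|Z|\lesssim_kt^{-2/3}m_k\,,\qquad Z=\{\xi\ne0:\ |\varphi(\xi)|\ge\rho\}\,,
\end{equation}
whenever $\rho^{2k}\ge t^{-2/3}$ and $Z\ne\emptyset$. Note that $Z$ is invariant and $\rho\ge t^{-1/3}$.

Put $v(\xi)=\ov{\varphi(\xi)}/|\varphi(\xi)|$ for $\xi\in Z$. By the Cauchy--Schwarz inequality,
$$
 \sum_{\xi,\xi'\in Z}v(\xi)\ov{v(\xi')}\varphi(\xi-\xi')
 =\frac1t\sum_{\gamma\in\G}\Big|\sum_{\xi\in Z}v(\xi)e(\gamma\xi)\Big|^2
 \ge\Big(\sum_{\xi\in Z}|\varphi(\xi)|\Big)^2\ge\rho^2|Z|^2\,.
$$
Hence Lemma \ref{l:doubling} applies. By Theorem \ref{t:T3}, $m_k\le m_3\lesssim p/t^2$, so
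$$
 t^{2/3}|Z|\le t^{2/3}\rho^{-2k}m_k\lesssim p\,t^{-2/3}\,.
$$
Thus the minimum in (\ref{f:doubling}) is $\gtrsim t^{2/3}|Z|$, and (\ref{f:level}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
The hypothesis implies $t\le\sqrt p$. Put $k=3\cdot2^{n-1}$. Starting from $m_3\lesssim p/t^2$ and applying
Proposition \ref{p:moments} $n-1$ times, we get
$$
 m_k\lesssim_n1+p\,t^{-(2n+4)/3}\le2p\,t^{-(2n+4)/3}\,.
$$
Now (\ref{f:first_k}) gives $(\oM_*(\G)/t)^{6\cdot2^n}\lesssim_np\,t^{-3-2n/3}$.
\end{proof}

\section{Appendix}

Here we record what the method gives in the remaining range $p^{4/9}\le t\le p^{1/2}$. Put
$$
 \kappa=t^{-3}\sum_{x\ne0}r(x)^3\,,
$$
so that $\kappa\lesssim1$ by (\ref{f:energies}).

\begin{proposition}\label{p:appendix}
If $t\le\sqrt p$, then
$$
 \oM(\G)\lesssim t^{7/12}p^{1/8}+\kappa^{1/12}\,t^{1/2}p^{1/6}\,.
$$
\end{proposition}

\begin{proof}
Let $\oM=\oM(\G)=|\eta_1(a)|$. Apply Proposition \ref{p:key} with $f_1=f_2=r^{1/2}$ and $\chi=1$.
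The terms on the left are nonnegative, and by (\ref{f:swap}) the right-hand side is $\B(a)^2$.
Keeping the term $\psi=1$, and then using H\"older's inequality and Theorem \ref{t:T3}, we obtain
\begin{equation}\label{f:E32}
 t^{-2}\,\E_{3/2}^2\,\oM^2\le\B(a)\le t^4+(\kappa t^3)^{2/3}(p\,\T_3)^{1/3}
 \lesssim t^4+\kappa^{2/3}p^{1/3}t^{10/3}\,.
\end{equation}
On the other hand, by (\ref{f:trilinear}),
$$
 \frac{t\,\oM^6}p\le\T_3=\sum_{x+y+z=0}r(x)r(y)r(z)\lesssim t\,\E+t^{-1/3}\E_{3/2}^2+\frac{t^6}p\,.
$$
The term $t\,\E\lesssim t^{7/2}$ can be dropped, because $\E_{3/2}\ge t^2$. If the last term dominates, then
$\oM\lesssim t^{5/6}\le t^{7/12}p^{1/8}$. Otherwise $\oM^8\lesssim p\,t^{-4/3}\E_{3/2}^2\,\oM^2$, and
(\ref{f:E32}) gives $\oM^8\lesssim p\,t^{14/3}+\kappa^{2/3}p^{4/3}t^4$.
\end{proof}

\begin{remark}
Thus (\ref{f:Shkredov}) can be improved by a power of $p$ for every subgroup with
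$p^{4/9}\le t\le p^{1/2-\varepsilon}$ and $\kappa\le t^{-\delta}$, where $\varepsilon,\delta>0$ are fixed.
By the bound $\E\lesssim t^{49/20}$ of \cite{MRSS}, it is enough that
$|\G\cap(\G+x)|\le t^{11/20-\delta}$ for all $x\ne0$.
We have not been able to prove a power saving in $\kappa$ for all subgroups.
\end{remark}

\end{document}
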